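\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Reflected Wiener Process in Non-Smooth Narrow Tubes:\\ A Short Proof of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Wiener process is reflected in a planar tube whose width, divided by a small parameter $\eps$, may develop a jump and a point mass as $\eps\downarrow0$. Spiliopoulos proved that its longitudinal component converges weakly to a diffusion that may be skew and have delay at the singular point. We give a short proof of this theorem under the original assumptions. Each test function of the limiting process is lifted to the tube by an explicit formula that is valid across the singular point. It\^o's formula then gives both tightness and the limiting martingale problem.
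\end{abstract}

\section{Introduction}

Let $V^{l,\eps}$ and $V^{u,\eps}$ be nonnegative functions on $\R$. They bound the tube
\[
D^\eps=\{(x,y)\in\R^2:\ -V^{l,\eps}(x)\le y\le V^{u,\eps}(x)\},
\]
which has width $V^\eps=V^{l,\eps}+V^{u,\eps}$ and inward unit normal $\gamma^\eps=(\gamma_1^\eps,\gamma_2^\eps)$. The normally reflected Wiener process $Z^\eps=(X^\eps,Y^\eps)$ in $D^\eps$ satisfies
\begin{equation}\label{sde}
Z^\eps_t=(x^\eps,y^\eps)+W_t+\int_0^t\gamma^\eps(Z^\eps_s)\,dL^\eps_s .
\end{equation}
Here $W$ is a planar Wiener process, and the local time $L^\eps$ is continuous, nondecreasing, and grows only while $Z^\eps\in\partial D^\eps$.

When $V^\eps=\eps V$ with $V$ smooth, $X^\eps$ converges to the diffusion with drift $V_x/(2V)$; see \cite{F,FS}. Spiliopoulos \cite{S} allowed $V^\eps/\eps$ to become singular at the origin. His assumptions involve the functions
\[
u^\eps(x)=\int_0^x\frac{2\eps}{V^\eps(r)}\,dr,\qquad
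v^\eps(x)=\int_0^x\frac{V^\eps(r)}{\eps}\,dr,
\]
and are as follows.
\begin{enumerate}
\item The functions $V^{l,\eps},V^{u,\eps}$ belong to $\mathcal C^3(\R)$, the width $V^\eps(x)$ decreases to $0$ with $\eps$, and for some constant $\zeta>0$
\begin{equation}\label{lower}
V^\eps(x)>\zeta\eps\qquad\text{for all $x$ and $\eps$.}
\end{equation}
\item As $\eps\downarrow0$, $u^\eps\to u$ on $\R$ and $v^\eps\to v$ on $\R\setminus\{0\}$. Both limits are strictly increasing, $u$ is continuous and $v$ is right continuous. On $\R\setminus\{0\}$, $V^\eps/\eps$ converges to a smooth positive function $V$. On every connected set $K$ at a positive distance from $0$, and for small $\eps$,
\begin{equation}\label{away}
\sum_{k=1}^3\big(|\partial_x^kV^{l,\eps}|+|\partial_x^kV^{u,\eps}|\big)\le C_K\,\eps .
\end{equation}
\item For $\phi=V^{l,\eps},\,V^{u,\eps},\,V^\eps$,
\begin{equation}\label{near}
\sup_{|x|\le1}\big(\eps^{-1}|\phi_x|^3+|\phi_x\phi_{xx}|+\eps|\phi_{xxx}|\big)\to0
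\qquad\text{as }\eps\downarrow0 .
\end{equation}
\end{enumerate}

The limit is described by Feller's operator $L=D_vD_u$, where $D_u$ and $D_v$ denote differentiation with respect to $u$ and $v$. Let $\mathcal D(A)$ consist of those $f\in\mathcal C_c(\R)\cap\mathcal C^2(\R\setminus\{0\})$ for which $Lf$ extends continuously to $0$ and
\begin{equation}\label{glue}
\frac{f_x(0+)}{u'(0+)}-\frac{f_x(0-)}{u'(0-)}=[v(0+)-v(0-)]\,Lf(0).
\end{equation}
The left side of \eqref{glue} is $D_uf(0+)-D_uf(0-)$. Put $A=\{(f,Lf):f\in\mathcal D(A)\}$.

\begin{thm}[Spiliopoulos \cite{S}]\label{main}
Suppose that assumptions 1--3 hold, that $(x^\eps,y^\eps)\in D^\eps$, and that $x^\eps\to x_0$. Let $X$ be the solution of the martingale problem for $A$ with $X_0=x_0$. Then, for every $T<\infty$,
\[
X^\eps\longrightarrow X\quad\text{weakly in }\mathcal C[0,T]\text{ as }\eps\downarrow0 .
\]
\end{thm}

As in \cite{S}, the statement relies on Feller's theory \cite{Fe,M} for the definition of $X$: there is exactly one law on $\mathcal C[0,\infty)$ under which $X_0=x_0$ and $f(X_t)-\int_0^tLf(X_s)\,ds$ is a martingale for every $f\in\mathcal D(A)$. We use no other fact about $X$.

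For example, if $V^\eps/\eps$ tends to $\alpha+\beta\chi_{\{x>0\}}+\mu\delta_0$, then \eqref{glue} reads $(\alpha+\beta)f_x(0+)-\alpha f_x(0-)=2\mu Lf(0)$. The step makes $X$ skew at the origin, and the point mass delays it there.

The proof in \cite{S} cuts the trajectory into excursions to and from a neighborhood of the origin. It needs the mean exit time from that neighborhood, loss of memory of the entrance point, and the exit probabilities, which are found from invariant measures of embedded Markov chains. Tightness is imported from \cite{FW93}. Exit times and exit probabilities also underlie the recent work of Hsu \cite{H} on tubes around graphs, and of Koralov and Tao \cite{KT} on diffusions on graphs. Kim \cite{K} studies an iterated limit, in which the tube collapses before its profile degenerates and the one-dimensional criterion of \cite{FW94} applies.

We use instead the classical method of perturbed test functions \cite{Ku,PSV}. Given $f$, we solve $D_{v^\eps}D_{u^\eps}f^\eps\approx Lf$ by two integrations and add a corrector that is quadratic in $y$. Up to a function of $x$, this corrector is the auxiliary function of \cite[Sections 3 and 4]{S}, which goes back to \cite[Lemma 2.1]{FS}. Our local time bound is a variant of \cite[Lemma 2.2]{FS}. In \cite{S} the corrector is already carried across the origin, in order to estimate the mean exit time. What we add is that it can be carried across for \emph{every} test function, and for the scale function $u$. The first fact replaces the whole excursion analysis, and the second gives tightness.

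In section 2 we state two lemmas and deduce Theorem \ref{main} from them. The lemmas are proved by direct computation in sections 3 and 4.

\section{Proof of the Main Theorem}

By \eqref{lower} and dominated convergence, $u(x)=\int_0^x2/V(r)\,dr$. By \eqref{away}, $V^\eps/\eps\to V$ locally uniformly off the origin, so $v'=V$ there. Applied to the half-lines $|x|\ge1$, \eqref{away} also shows that $V$ grows at most linearly. Hence $u(\pm\infty)=\pm\infty$, and $u$ is a homeomorphism of $\R$.

We call two continuous functions $(f,g)$ an \emph{admissible pair} if there is a right continuous function $h$, of locally bounded variation, such that
\[
df=h\,du,\qquad dh=g\,dv\qquad\text{as measures on }\R .
\]
The pair $(u,0)$ is admissible, with $h=1$. So is $(f,Lf)$ for $f\in\mathcal D(A)$, with $h=D_uf$. Indeed, $dh=Lf\,dv$ off the origin by the definition of $L$, and \eqref{glue} says that these two measures have the same atom at the origin.

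Fix $R>1+|x_0|$ and let $\tau=\tau^\eps_R=\inf\{t\geq 0:|X^\eps_t|\ge R\}$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $\eps\downarrow0$ with $R$ fixed, and are uniform over $(x,y)\in D^\eps$ with $|x|\le R$.

\begin{lem}\label{lift}
For every admissible pair $(f,g)$ there are functions $F^\eps\in\mathcal C^2(\R^2)$ such that
\[
F^\eps=f(x)+o(1),\qquad \tfrac12\Delta F^\eps=g(x)+o(1),\qquad
\nabla F^\eps\cdot\gamma^\eps=o(V^\eps(x))\ \text{ on }\partial D^\eps .
\]
For the pair $(u,0)$ they also satisfy $|\nabla F^\eps|\le2/\zeta+o(1)$.
\end{lem}

\begin{lem}\label{loc}
For every $T<\infty$, $\ \E\int_0^{T\wedge\tau}V^\eps(X^\eps_t)\,dL^\eps_t\le T+o(1)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $T$. For an admissible pair $(f,g)$, put
\[
N^\eps_t=f(X^\eps_t)-f(x^\eps)-\int_0^tg(X^\eps_s)\,ds,\qquad
M^\eps_t=\int_0^{t\wedge\tau}\nabla F^\eps(Z^\eps_s)\cdot dW_s .
\]
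The integrand of $M^\eps$ is bounded for each $\eps$, so $M^\eps$ is a martingale. By It\^o's formula,
\[
F^\eps(Z^\eps_{t\wedge\tau})-F^\eps(Z^\eps_0)=M^\eps_t
+\int_0^{t\wedge\tau}\tfrac12\Delta F^\eps(Z^\eps_s)\,ds
+\int_0^{t\wedge\tau}(\nabla F^\eps\cdot\gamma^\eps)(Z^\eps_s)\,dL^\eps_s .
\]
Lemmas \ref{lift} and \ref{loc} therefore give
\begin{equation}\label{key}
\E\sup_{t\le T}|N^\eps_{t\wedge\tau}-M^\eps_t|
\le o(1)\Big(1+T+\E\int_0^{T\wedge\tau}V^\eps(X^\eps_t)\,dL^\eps_t\Big)\longrightarrow0 .
\end{equation}

\emph{Tightness.} Take $(f,g)=(u,0)$. Then $N^\eps_t=u(X^\eps_t)-u(x^\eps)$, and the integrand of $M^\eps$ is at most $3/\zeta$ in norm for small $\eps$. So $\E|M^\eps_T|\le3\sqrt T/\zeta$, and \eqref{key} and Markov's inequality yield
\begin{equation}\label{exit}
\limsup_{\eps\downarrow0}\Prob(\tau^\eps_R\le T)\le
\frac{3\sqrt T/\zeta}{\min_\pm|u(\pm R)-u(x_0)|}\longrightarrow0
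\qquad\text{as }R\to\infty .
\end{equation}
The Burkholder--Davis--Gundy inequality gives $\E|M^\eps_t-M^\eps_s|^4\le C|t-s|^2$ uniformly in small $\eps$. By Kolmogorov's criterion, $M^\eps$ is tight in $\mathcal C[0,T]$ along any sequence $\eps\downarrow0$. By \eqref{key}, so is $u(X^\eps_{\cdot\wedge\tau})$. By \eqref{exit}, so is $u(X^\eps)$. Since $u^{-1}$ is continuous on $\R$ and $T$ is arbitrary, $X^\eps$ is tight in $\mathcal C[0,\infty)$.

\emph{Identification of the limit.} Take $f\in\mathcal D(A)$ and $g=Lf$. Then $|N^\eps_t|\le C_f:=2\|f\|_\infty+T\|g\|_\infty$ for $t\le T$. Let $s<t\le T$, and let $\Phi$ be a continuous function of the path on $[0,s]$ with $|\Phi|\le1$. Since $\E[\Phi(X^\eps)(M^\eps_t-M^\eps_s)]=0$,
\[
\big|\E[\Phi(X^\eps)(N^\eps_t-N^\eps_s)]\big|
\le2\,\E\sup_{r\le T}|N^\eps_{r\wedge\tau}-M^\eps_r|+4C_f\,\Prob(\tau^\eps_R\le T).
\]
The left side does not depend on $R$, so it tends to $0$ by \eqref{key} and \eqref{exit}. The expression under that expectation is a fixed bounded continuous function of the path $X^\eps$. Hence every weak limit point of $X^\eps$ solves the martingale problem for $A$ and starts at $x_0$. Its law is therefore that of $X$.
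\end{proof}

\begin{rem}
The same proof covers finitely many singular points $x_1,\dots,x_n$, which is \cite[Theorem 2.6]{S}. There, assumption 2 holds away from these points, while \eqref{near} and \eqref{glue} are imposed at each of them. One only has to take $R>1+\max_{0\le i\le n}|x_i|$ and read ``$x\notin\{x_1,\dots,x_n\}$'' for ``$x\ne0$''.
\end{rem}

\section{Proof of Lemma \ref{lift}}

We abbreviate $a=V^{l,\eps}$, $b=V^{u,\eps}$, $w=a+b$ and $\rho=\eps^{1/3}$. Primes denote derivatives in $x$. For $\phi=a,b,w$ we have, on $[-R,R]$,
\begin{equation}\label{walls}
\phi'=o(\rho),\qquad\phi''=o(\rho^{-1}),\qquad\phi'''=o(\rho^{-3}),\qquad
\zeta\rho^3\le w=o(\rho).
\end{equation}
The bounds on $\phi'$ and $\phi'''$ are contained in \eqref{away} and \eqref{near}. Taylor's formula for $\phi'$, with a step of length $\rho^2$ inside $[-R,R]$, gives $|\phi''|\le2\rho^{-2}\sup|\phi'|+\rho^2\sup|\phi'''|=o(\rho^{-1})$. The bounds on $w$ follow from \eqref{lower}, from $w(R)=O(\eps)$ and from $w'=o(\rho)$.

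\begin{proof}[Proof of Lemma \ref{lift}]
\emph{Step 1: the one-dimensional approximation.} Define
\begin{gather*}
g^\eps(x)=\frac1\rho\int_x^{x+\rho}g(r)\,dr,\qquad
h^\eps(x)=h(-R)+\int_{-R}^xg^\eps\,dv^\eps,\\
f^\eps(x)=f(0)+\int_0^xh^\eps\,du^\eps .
\end{gather*}
Then $g^\eps\in\mathcal C^1$, $g^\eps=g+o(1)$ and $(g^\eps)'=O(\rho^{-1})$. Because $v^\eps\to v$ off the origin, $h^\eps=O(1)$, and the Helly--Bray theorem gives $h^\eps(x)\to h(x)$ for $0<|x|\le R$. By \eqref{lower}, $(f^\eps)'=2\eps h^\eps/w$ is bounded, and for $x\neq0$ it converges to $2h/V=f'$. Dominated convergence gives $f^\eps=f+o(1)$.

Put $H=2\eps h^\eps$, so that $(f^\eps)'=H/w$. By \eqref{walls},
\begin{equation}\label{H}
H=O(\rho^3)=O(w),\qquad H'=2g^\eps w=O(w),\qquad H''=2(g^\eps w)'=o(1).
\end{equation}

\emph{Step 2: the corrector.} Let $\theta=(y+a)/w$ be the relative height in the tube. It increases from $0$ on the lower wall to $1$ on the upper wall. With $m=a'-\theta w'=o(\rho)$, we have $\theta_x=m/w$ and $\theta_y=1/w$. Set
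\[
p=\theta a'-\tfrac12\theta^2w',\qquad F^\eps=f^\eps-Hp .
\]
Then $F^\eps\in\mathcal C^2(\R^2)$, $p=o(\rho)$ and $p_y=m/w=\theta_x$. Differentiating in $x$ and using \eqref{walls},
\begin{align*}
p_x&=\theta a''-\tfrac12\theta^2w''+\frac{m^2}{w}=o(\rho^{-1}),\\
p_{xx}&=\theta a'''-\tfrac12\theta^2w'''+\frac{3m(a''-\theta w'')}{w}-\frac{3m^2w'}{w^2}=o(\rho^{-3}).
\end{align*}
Together with \eqref{H} and $w=o(\rho)$, this gives
\begin{equation}\label{corr}
\begin{aligned}
Hp&=o(1),\\
(Hp)_x&=H'p+Hp_x=o(w/\rho),\\
(Hp)_{xx}&=H''p+2H'p_x+Hp_{xx}=o(1).
\end{aligned}
\end{equation}
In particular, $F^\eps=f+o(1)$.

\emph{Step 3: the gradient.} Since $(f^\eps)'=H\theta_y$ and $p_y=\theta_x$,
\begin{equation}\label{grad}
\nabla F^\eps=H\,(\theta_y,-\theta_x)-\big((Hp)_x,\,0\big).
\end{equation}
The field $(\theta_y,-\theta_x)$ has zero divergence. It is also tangent to both walls, because $\theta$ is constant on each. Hence, by \eqref{H} and \eqref{corr},
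\[
\Delta F^\eps=H'\theta_y-(Hp)_{xx}=2g^\eps+o(1)=2g+o(1).
\]
On the walls $|\gamma_1^\eps|\le\max(|a'|,|b'|)=o(\rho)$, and so
\[
\nabla F^\eps\cdot\gamma^\eps=-(Hp)_x\,\gamma_1^\eps=o(w).
\]
Finally, for the pair $(u,0)$ we have $H=2\eps$, and \eqref{grad} gives
\[
|\nabla F^\eps|\le\frac{2\eps}{w}(1+|m|)+o(1)\le\frac2\zeta+o(1).\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{loc}}

\begin{proof}[Proof of Lemma \ref{loc}]
In the notation of section 3, let $q=(y+a)(b-y)$. By \eqref{walls}, $0\le q\le w^2=o(1)$ and
\[
\Delta q=-2+(b-y)a''+(y+a)b''+2a'b'=-2+o(1).
\]
The function $q$ vanishes on the walls and is positive between them. Thus $\nabla q\cdot\gamma^\eps=|\nabla q|\ge|q_y|=w$ on $\partial D^\eps$. It\^o's formula gives
\[
\E\int_0^{T\wedge\tau}w(X^\eps_t)\,dL^\eps_t
\le\E\,q(Z^\eps_{T\wedge\tau})-q(Z^\eps_0)
-\E\int_0^{T\wedge\tau}\tfrac12\Delta q(Z^\eps_t)\,dt\le T+o(1).\qedhere
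\]
\end{proof}

\end{document}
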